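# Self-expanders of bounded genus are compact under uniform convergence of their links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernstein and Wang proved that self-expanders in $\mathbb R^3$ of fixed topological type are smoothly compact when the links of their asymptotic cones converge in $C^{2,\alpha}$. We prove smooth, multiplicity-one compactness for bounded genus when the links converge only in $C^0$. The links may be arbitrary Jordan curves, and no bound on length, area or entropy is assumed. The main new tool is an interior area estimate that depends only on the genus and on a covering number of the link at one scale. As a consequence, every Jordan curve in the sphere at infinity bounds an embedded self-expanding disk.

## 1. Introduction

A *self-expander* is a smooth, properly embedded, possibly disconnected surface $\Sigma\subset\mathbb R^3$ without boundary that satisfies $\mathbf H=x^\perp/2$. Equivalently, $\Sigma$ is minimal for the metric $e^{|x|^2/4}\delta$. Its *genus* is the sum of the genera of its components. We call $\Sigma$ *regularly conical* if, as $\lambda\to0$, the surfaces $\lambda\Sigma$ converge in $C^2_{loc}(\mathbb R^3\setminus\{0\})$, with multiplicity one, to the cone over an embedded $C^2$ link.

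### Previous results

Bernstein and Wang [1, Theorem 1.1(1)] consider asymptotically conical self-expanders of fixed genus and number of ends whose links converge in $C^{k,\alpha}$, $k\ge2$, to an embedded link. They prove that a subsequence converges smoothly to a self-expander of the same type. Hoffman, Martín and White [4, §12] prove the analogous theorem for compact expanders of fixed genus bounded by $\mathcal C\cap\partial B_{R_i}$, where $\mathcal C$ is a fixed smooth cone and $R_i\to\infty$. Shao and Zou [9], and then [4], show that a single smooth cone can have self-expanders of unbounded genus.

To my knowledge, these are the strongest compactness results that assume neither small entropy nor mean convexity. Both bound area using the length of the link. Both obtain multiplicity one from uniformly graphical ends. Neither tool is available when the links converge only uniformly.

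### New results

Put
$$\rho=\sqrt{|x|^2+4},\qquad \kappa(x)=x/\rho .$$
The map $\kappa$ identifies the radial compactification $X=\mathbb R^3\cup S^2_\infty$ with the closed unit ball. Let $d$ be the Euclidean metric of that ball, regarded as a metric on $X$. For $Y\subset\mathbb R^3$, let $\overline Y$ be its closure in $X$, and let $\Lambda(Y)=\overline Y\cap S^2_\infty$.

We say that $\Sigma$ **spans** $\sigma$ if $\overline\Sigma$ is a compact topological surface with boundary $\sigma=\Lambda(\Sigma)$. Thus $\sigma$ is a finite disjoint union of Jordan curves, which may have infinite length or positive area. Every regularly conical self-expander spans its link. This includes all the surfaces in [1, Theorem 1.1(1)].

Let $N(\sigma,\delta)$ be the least number of compact **connected** subsets of $\sigma$ of diameter at most $\delta$ that cover $\sigma$.

**Theorem A.** *There is an absolute constant $C$ such that, if a self-expander $\Sigma$ of genus at most $g$ spans $\sigma$, then for all $R\ge1$*
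$$\operatorname{Area}(\Sigma\cap B_R)\le e^{CR^2}(g+1)\Big(g+N\big(\sigma,\tfrac1{CR}\big)\Big).$$

Regard $\sigma$ as a set of unit vectors. For $0<s_0\le 1$, call $\sigma$ *$(\varepsilon,s_0)$-flat* if, for all $\theta\in\sigma$ and $0<s\le s_0$, the set $\sigma\cap B_s(\theta)$ lies within $\varepsilon s$ of some plane through $0$ and $\theta$. This Reifenberg-type condition allows curves of infinite length.

**Theorem B.** *Let $\Gamma$ be a finite disjoint union of circles. Let $\gamma_i:\Gamma\to S^2_\infty$ be continuous injections converging uniformly to a map $\gamma$, and put $\sigma_i=\gamma_i(\Gamma)$ and $\sigma=\gamma(\Gamma)$. Let $\Sigma_i$ be a self-expander of genus at most $g$ that spans $\sigma_i$. After passing to a subsequence, the following hold.*

1. *The $\Sigma_i$ converge to a possibly empty self-expander $\Sigma$ with $\Lambda(\Sigma)\subset\sigma$. The convergence is smooth, with finite multiplicity on each component, away from a discrete set.*
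2. *If $\gamma$ is injective outside a finite set, then $\Sigma_i\to\Sigma$ in $C^\infty_{loc}(\mathbb R^3)$ with multiplicity one, and $\Sigma$ has genus at most $g$.*
3. *If $\gamma$ is injective, then $\Sigma$ spans $\sigma$. In particular, it has the same number of ends as the $\Sigma_i$.*
4. *There is an absolute $\varepsilon_0>0$ with the following property. Suppose that $\gamma$ is injective, the $\Sigma_i$ are regularly conical, and the $\sigma_i$ are $(\varepsilon_0,s_0)$-flat for a fixed $s_0$. Then $\Sigma$ is diffeomorphic to $\Sigma_i$ for large $i$.*

**Corollary C.** *Every Jordan curve in $S^2_\infty$ is spanned by a self-expander $\Sigma$ such that $\overline\Sigma$ is a closed disk.*

Parts (2) and (3) give a compactness theorem within the class of spanning self-expanders of genus at most $g$. Links that converge in $C^1$ to a $C^1$ embedding are uniformly flat. So part (4) recovers the convergence and topological conclusions of [1, Theorem 1.1(1)] under weaker hypotheses. I do not claim that the genus is preserved without flatness. The mean convex and low entropy cases of [1] are not considered here.

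Two examples show the role of the hypotheses.

* **The genus bound is needed.** By Proposition 9 below, the examples of unbounded genus in [4] have all their handles in a fixed ball. Hence no subsequence converges smoothly with multiplicity one.
* **Hausdorff convergence of the links is not enough.** The rotationally symmetric graphical expanders asymptotic to $x_3=\tau\sqrt{x_1^2+x_2^2}$ are disjoint and tend to a plane as $\tau\to0$ (see [4, §2]). Unions of $k$ of them have genus zero and converge with multiplicity $k$. Letting $k\to\infty$ shows that the word "connected" cannot be dropped from the definition of $N$.

### Method and quoted results

Large area, or multiplicity at least two, forces a large complete bipartite graph into the surface obtained by capping off $\overline\Sigma$. Euler's formula rules this out.

Theorem A was motivated by Lauer's length estimate for curve shortening flow from rough curves [7], although the proofs are different. The test functions in §3 come from Korevaar's method for eigenvalue bounds [6]. Part (4) is in the spirit of Hershkovits's work on Reifenberg sets [3].

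We use the following two theorems.

**(W)** [11, Theorem 1.1]. Properly embedded minimal surfaces in a Riemannian 3-manifold, with locally uniformly bounded area and genus, subconverge to a smooth properly embedded minimal surface. On each component of the limit, the convergence is either smooth with multiplicity one, or smooth with multiplicity greater than one away from a discrete set.

**(GNY)** [2, Theorem 1.1], in the plane. There is $c>0$ with the following property. For every finite non-atomic Borel measure $\nu$ on $\mathbb C$ and every $m\ge1$, there are $m$ annuli $A_j=\{r_j\le|z-z_j|<R_j\}$, $0\le r_j<R_j$, with $\nu(A_j)\ge c\,\nu(\mathbb C)/m$, such that the annuli $2A_j=\{r_j/2\le|z-z_j|<2R_j\}$ are pairwise disjoint.

## 2. Barriers, rays and graphs

On a self-expander $\Sigma$, let $w=e^{|x|^2/4}$ and
$$L=\Delta+\tfrac12x\cdot\nabla=w^{-1}\operatorname{div}(w\nabla\,\cdot\,).$$
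The expander equation gives
$$Lx=\tfrac12x,\qquad L\rho^2=\rho^2. \tag{2.1}$$
Hence $v=e^{-|x|^2/4}$ satisfies
$$Lv=-\big(1+\tfrac14|x^\perp|^2\big)v\le -v. \tag{2.2}$$
Multiply by $w\psi^2/v$ and integrate by parts. For compactly supported Lipschitz $\psi$ this gives
$$\int w\psi^2\le\int w\,\nabla(\psi^2/v)\cdot\nabla v\le\int w|\nabla\psi|^2. \tag{2.3}$$

**Lemma 1.** *For every unit vector $a$, the function*
$$F_a=\frac{\rho^{1/4}}{8+|x|^2-(x\cdot a)^2}$$
*satisfies $LF_a<0$ on $\Sigma$.*

*Proof.* Take $a=e_3$, $s=x_1^2+x_2^2$ and $G=(8+s)^{-1}$. By (2.1),
$$Ls=s+2|\nabla x_1|^2+2|\nabla x_2|^2\ge s+2.$$
Also $|\nabla s|^2\le4s$. Therefore
$$LG\le-G^3\big((s+2)(s+8)-8s\big)=-G^3(s^2+2s+16)\le-\tfrac15G,$$
and $|\nabla G|\le2\sqrt s\,G^2\le G/2$.

By (2.1) and the concavity of $t^{1/8}$, we have $L\rho^{1/4}\le\frac18\rho^{1/4}$. Since $|x|/\rho^2\le1/4$, we have $|\nabla\rho^{1/4}|\le\frac1{16}\rho^{1/4}$. Thus
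$$LF_a\le\big(\tfrac18+\tfrac1{16}-\tfrac15\big)F_a<0.\qquad\square$$

A *ray* is a locally piecewise smooth path $[0,\infty)\to\Sigma$ that converges in $X$ to a point of $S^2_\infty$, called its *landing point*. Call $q\in\Sigma$ *regular* if $\nabla|x|^2(q)\ne0$. Regular points are dense because $L|x|^2>0$.

**Lemma 2.** *From each regular point $q$ there is a ray that stays in $\{|x|\ge|q|\}$ and within $d$-distance $4/\rho(q)$ of $q$.*

*Proof.* Let $a=q/|q|$, $f=\kappa\cdot a$ and $c=f(q)=|\kappa(q)|>0$. By (2.1),
$$Lf+2\nabla\log\rho\cdot\nabla f=\rho^{-2}|\nabla\rho|^2f .$$
Since $\nabla f(q)=4a^\top/\rho(q)^3\ne0$, a short arc from $q$ enters a component $W$ of $\{f>c\}$. If $W$ were bounded, $f$ would have a maximum in $W$. The strong maximum principle would then make $f$ constant on $W$, contradicting $q\in\overline W$. So $W$ is unbounded.

On $W$ we have $|\kappa|>c$, so $|x|>|q|$. Moreover,
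$$|\kappa-\kappa(q)|^2=|\kappa|^2-2cf+c^2\le1-c^2=4/\rho(q)^2 .$$
Join $q$ through $W$ to a regular point $q_1$ with $\rho(q_1)\ge2\rho(q)$, and repeat from $q_1$. For $k=0,1,\dots$, the $k$-th path stays within $2^{1-k}/\rho(q)$ of its initial point. The concatenation is the required ray. $\square$

In particular, $\Sigma$ has no compact component. By the density of regular points,
$$d(q,\Lambda(\Sigma))\le4/\rho(q)\qquad\text{for all }q\in\Sigma. \tag{2.4}$$
We also obtain the following fact, since a ray from Lemma 2 that starts near $\theta$ stays near $\theta$.

**(D)** If $U\subset\Sigma$ is open, with frontier $\partial U$ in $\Sigma$, then each $\theta\in\Lambda(U)\setminus\Lambda(\partial U)$ is a limit of landing points of rays in $U$.

**Lemma 3.** *Let $E\subset\Sigma$ be a noncompact subsurface that is closed in $\Sigma$ and has compact, possibly empty, boundary. Then $\Lambda(E)$ is infinite.*

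*Proof.* Removing a disk, we may assume $\partial E\neq\emptyset$. Suppose that $\Lambda(E)=\{a_1,\dots,a_k\}$.

If $q\in E$ is regular and far out, the ray of Lemma 2 stays in $E$. Hence $|q-\rho(q)a_j|\le4$ for some $j$. So $F=\sum_jF_{a_j}\ge\rho^{1/4}/24$ outside a compact subset of $E$.

For $\epsilon>0$, the function $v+\epsilon F$ therefore attains its minimum on $E$. By (2.2) and Lemma 1, it does so on $\partial E$. Letting $\epsilon\to0$ gives $v\ge\min_{\partial E}v>0$ on $E$. This is false because $E$ is unbounded. $\square$

A *continuum* is a nonempty compact connected set. Suppose that $\Sigma$ has genus at most $g$ and spans $\sigma$. Attach an abstract disk, called a *cap*, to each component of $\sigma$. The result is a closed orientable surface of total genus at most $g$. If $r$ is a regular value of $|x|$ on $\Sigma$, this closed surface is the union of
$$M^+=(\Sigma\cap\overline B_r)\cup\text{caps}\qquad\text{and}\qquad O=\overline\Sigma\setminus B_r ,$$
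which meet along their common boundary.

**Lemma 4.** *Let $T_1,\dots,T_m$ be pairwise disjoint continua in $M^+$, and let $P_1,\dots,P_n$ be pairwise disjoint continua in $O$. Then at most $2(m+n)+4g$ pairs $(j,k)$ satisfy $T_j\cap P_k\ne\emptyset$.*

*Proof.* For each such pair choose $z_{jk}\in T_j\cap P_k$. These points are distinct and lie on the common boundary.

Enlarge the $T_j$ to disjoint, connected, relatively open subsets of $M^+$. Each of these is a connected surface, possibly with boundary. In the $j$-th one, join an interior vertex to the points $z_{jk}$ by arcs that run through the interior and meet only at the vertex. Do the same for the $P_k$ in $O$.

We obtain an embedded simple bipartite graph with $m+n$ vertices and one edge for each pair. Such a graph has no cycle of length less than four, so Euler's formula gives the bound. $\square$

## 3. Proof of Theorem A

We may assume that $\Sigma\cap B_R\ne\emptyset$. Choose a regular value $r\in[10^9R,\,2\cdot10^9R]$ of $|x|$. Put
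$$M=\Sigma\cap\overline B_r,\qquad \rho_r=\sqrt{r^2+4},\qquad N=N(\sigma,1/\rho_r).$$
A *tripod* is a continuum in $M$ that contains three points of $\partial B_r$, its *feet*, at mutual Euclidean distance at least $13$. Cover $\partial B_r$ by $J\le Cr^2$ sets of Euclidean diameter at most $1$.

**Step 1. There are at most $J^3(2N+4g)$ pairwise disjoint tripods.**

Take $m$ disjoint tripods and order the feet of each. We can select $m'\ge m/J^3$ of them so that, for each $l\in\{1,2,3\}$, all their $l$-th feet lie in one set of the cover. Let $z_1,z_2,z_3$ be the feet of one selected tripod. Their mutual $d$-distances are at least $13/\rho_r$.

Fix a cover of $\sigma$ by $N$ subcontinua of diameter at most $1/\rho_r$. From each foot of each selected tripod take the ray of Lemma 2, and add to it a member of this cover that contains its landing point. Let $Y_l\subset O$ be the union of the continua obtained in this way from the $l$-th feet.

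The set $Y_l$ lies within $d$-distance $(1+4+1)/\rho_r$ of $z_l$. So $Y_1,Y_2,Y_3$ are disjoint. Each of their components is a continuum containing a member of the cover, so there are at most $N$ components in total. Each selected tripod meets at least three of them. Lemma 4 gives $3m'\le2(m'+N)+4g$, which proves the claim.

**Step 2. If $\varphi:M\to[0,1]$ is Lipschitz and its support contains no tripod, then**
$$\operatorname{Area}(\{\varphi=1\}\cap B_R)\le4e^{r^2/4}\int_M|\nabla\varphi|^2. \tag{3.1}$$

Let $U$ be a component of $\{\varphi>0\}$. Since $\overline U$ is not a tripod, there are unit vectors $a_1,a_2$ with
$$U\cap\partial M\subset B_{13}(ra_1)\cup B_{13}(ra_2).$$
Set $F=177\rho_r^{-1/4}(F_{a_1}+F_{a_2})$. Then $F\ge1$ on $U\cap\partial M$, because $8+13^2=177$. On $B_R$ we have $\rho/\rho_r\le10^{-8}$, so $F\le\frac{177}{4}\cdot10^{-2}<\frac12$ there.

The Lipschitz function $\psi=(\varphi\mathbf 1_U-F)_+$ therefore vanishes on $\partial M$, and it is at least $1/2$ on $U\cap\{\varphi=1\}\cap B_R$. By Lemma 1,
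$$\int w\nabla\psi\cdot\nabla F=-\int w\psi\,LF\ge0.$$
Hence $\int w|\nabla\psi|^2\le\int_Uw\nabla\psi\cdot\nabla\varphi$. By (2.3) and the Cauchy–Schwarz inequality,
$$\tfrac14\operatorname{Area}(U\cap\{\varphi=1\}\cap B_R)\le\int w\psi^2\le\int w|\nabla\psi|^2\le\int_Uw|\nabla\varphi|^2 .$$
Summing over $U$ gives (3.1).

**Step 3. Test functions.**

Each component of $M$ has nonempty boundary. Fill the boundary circles with disks, take connected sums inside these disks, and extend the metric. This embeds $M$ conformally in a closed connected Riemann surface of genus at most $g$. By the Riemann–Roch theorem, that surface has a nonconstant meromorphic function $\Phi$ of degree at most $g+1$.

Let $\nu$ be the push-forward under $\Phi$ of the area measure of $\Sigma\cap B_R$. It is non-atomic because $\Phi$ has finite fibers. Apply (GNY) with $m=J^3(2N+4g)+1$.

Choose Lipschitz functions $\chi_j:\mathbb C\to[0,1]$ that equal $1$ on $A_j$, have compact support in $2A_j$, and satisfy $\int|\nabla\chi_j|^2\le C$. Piecewise linear radial cutoffs suffice, by the scale invariance of the Dirichlet integral.

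The functions $\varphi_j=\chi_j\circ\Phi$ on $M$ have disjoint supports. By conformal invariance and the choice of the annuli,
$$\int_M|\nabla\varphi_j|^2\le C(g+1),\qquad \operatorname{Area}(\{\varphi_j=1\}\cap B_R)\ge\frac cm\operatorname{Area}(\Sigma\cap B_R).$$
By Step 1, the support of some $\varphi_j$ contains no tripod. Then (3.1) gives
$$\operatorname{Area}(\Sigma\cap B_R)\le Ce^{r^2/4}r^6(g+1)(N+g).$$
Since $r<\rho_r\le10^{10}R$, Theorem A follows. $\square$

## 4. Convergence and multiplicity one

We now work in the setting of Theorem B.

**Proof of part (1).** The $\gamma_i$ are equicontinuous, so $\sup_iN(\sigma_i,\delta)<\infty$ for every $\delta>0$. Theorem A gives local area bounds, and (W), applied in the expander metric, gives the limit $\Sigma$. Passing to the limit in (2.4) gives $d(q,\sigma)\le4/\rho(q)$ on $\Sigma$. Hence $\Lambda(\Sigma)\subset\sigma$. $\square$

Let $I\subset\Gamma$ be a closed arc. Say that an open set $U\subset\Sigma$ *reaches* $I$ if it contains a ray whose landing point $\theta$ satisfies $\gamma^{-1}(\theta)\subset\operatorname{int}I$. The set $\gamma^{-1}(\theta)$ is nonempty by part (1).

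**Lemma 5.** *Let $I_1,\dots,I_n$ be disjoint closed arcs in one circle of $\Gamma$. Let $U,U'$ be connected open subsets of $\Sigma$, each of which reaches every $I_j$. Suppose that either*

* *(i) $U\cap U'=\emptyset$, or*
* *(ii) $U=U'$ is a component of $\Sigma$ of multiplicity at least two.*

*Then $n\le4g+6$.*

*Proof.* Let $\alpha_j\subset U$ and $\alpha_j'\subset U'$ be the corresponding rays, with landing points $\theta_j$ and $\theta_j'$. We may assume that the $\alpha_j$ have a common initial point, and likewise the $\alpha'_j$. After a small perturbation, all the rays avoid the discrete set where the convergence is not smooth.

The sets $\{\theta_j,\theta_j'\}$ are pairwise disjoint. Choose $\delta>0$ so that their $4\delta$-neighborhoods $V_j\subset X$ are disjoint and satisfy $\gamma^{-1}(V_j)\subset I_j$.

Next choose $r>4/\delta$, a regular value of $|x|$ on every $\Sigma_i$. Take $r$ so large that both initial points lie in $B_{r-1}$, and that the part of each ray outside $B_{r-1}$ lies within $\delta$ of its landing point. Let $K$ be the union of the $\alpha_j$, each stopped when it first meets $\partial B_{r+1}$. Define $K'$ in the same way from the $\alpha_j'$.

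For large $i$ there are continuous maps $K\to\Sigma_i$ and $K'\to\Sigma_i$ that have disjoint images and converge uniformly to the inclusions. Indeed, $\Sigma$ is two-sided and $\Sigma_i$ is embedded, so near these compact sets $\Sigma_i$ is a union of ordered normal graphs. In case (i), use the lowest graph over each set. In case (ii), use the lowest graph over $K$ and the highest over $K'$.

Stop the lifted paths when they first meet $\partial B_r$, at points $q_j$ and $q_j'$. This gives disjoint continua $T_1,T_2\subset\Sigma_i\cap\overline B_r$. Fix $i$ so large that
$$d(q_j,\theta_j)<2\delta,\qquad d(q_j',\theta_j')<2\delta,\qquad \sup_\Gamma|\gamma_i-\gamma|<\delta .$$

Let $\beta_j,\beta_j'$ be the rays in $\Sigma_i$ from $q_j,q_j'$ given by Lemma 2. They stay outside $B_r$ and within $3\delta$ of $\{\theta_j,\theta_j'\}$. If one of them lands at $\gamma_i(t)$, then $\gamma(t)\in V_j$, so $t\in I_j$. Consequently the sets
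$$P_j=\beta_j\cup\beta_j'\cup\gamma_i(I_j)$$
are continua in $\overline{\Sigma_i}\setminus B_r$. They are pairwise disjoint because the $V_j$ are disjoint and $\gamma_i$ is injective.

Let $T_3$ be the cap attached to the component of $\sigma_i$ that contains the arcs $\gamma_i(I_j)$. Each of $T_1,T_2,T_3$ meets each $P_j$. Lemma 4 gives $3n\le2(3+n)+4g$. $\square$

**Proof of part (2).** Let $U$ be a component of $\Sigma$. By Lemma 3 and (D), rays in $U$ land at infinitely many points of $\sigma$. All but finitely many of these points have exactly one preimage under $\gamma$. Infinitely many of those preimages lie on one circle of $\Gamma$. So $U$ reaches $4g+7$ disjoint arcs of that circle.

By Lemma 5(ii), $U$ has multiplicity one. By (W), the convergence is smooth everywhere. Every compact subsurface of $\Sigma$ then embeds in $\Sigma_i$ for large $i$, so $\Sigma$ has genus at most $g$. $\square$

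## 5. The limit spans $\sigma$

In this section $\gamma$ is injective. We prove part (3).

**Lemma 6.** *We have $\Lambda(\Sigma)=\sigma$, and each component of $\Sigma$ has finite topological type.*

*Proof.* Let $\theta$ lie on a component $\sigma^0$ of $\sigma$. Take a small round disk about $\theta$ in $S^2_\infty$ that misses the other components. By the Jordan curve theorem, it contains points $a,a'$ on opposite sides of $\sigma^0$. Then $\gamma$ represents the nonzero class in $H_1(S^2_\infty\setminus\{a,a'\};\mathbb Z_2)$. So does $\gamma_i$ for large $i$.

Let $\ell$ be the chord of the ball $X$ from $a$ to $a'$. The set $X\setminus\ell$ retracts onto $S^2_\infty\setminus\{a,a'\}$. Since $\sigma_i$ bounds $\overline{\Sigma_i}$, the surface $\Sigma_i$ must meet $\ell$. By (2.4), the intersection points cannot approach $a$ or $a'$. Thus $\Sigma$ meets $\ell$. Shrinking the disk gives $\theta\in\Lambda(\Sigma)$.

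For the second assertion, let $b$ be the number of circles in $\Gamma$. Let $r$ be a regular value of $|x|$ on $\Sigma$ and on every $\Sigma_i$. By Lemma 2, $\Sigma_i\setminus B_r$ has no compact component. Hence $H_2(\Sigma_i,\Sigma_i\cap\overline B_r)=0$, and
$$b_1(\Sigma_i\cap\overline B_r)\le b_1(\Sigma_i)\le2g+b.$$
By part (2), the same bound holds for $\Sigma\cap\overline B_r$. Letting $r\to\infty$ gives $b_1(\Sigma)\le2g+b$. A connected orientable surface with finite first Betti number has finite type. $\square$

**Lemma 7.** *Let $U,U'$ be disjoint connected open subsets of $\Sigma$ such that $\Lambda(\partial U)$ and $\Lambda(\partial U')$ are finite. Then $\Lambda(U)\cap\Lambda(U')$ has empty interior in $\sigma$.*

*Proof.* Otherwise the intersection contains $4g+7$ disjoint nondegenerate closed arcs in one component of $\sigma$. By (D), both $U$ and $U'$ reach the preimages of all these arcs. This contradicts Lemma 5(i). $\square$

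**Lemma 8.** *Each end of $\Sigma$ has a representative $E'\cong S^1\times[0,\infty)$ such that $\Lambda(E')$ is a component of $\sigma$, and $\overline{E'}$ is a compact annulus with boundary $\partial E'\cup\Lambda(E')$.*

*Proof.* Start with a representative $E\cong S^1\times[0,\infty)$ that is closed in $\Sigma$. The set $\Lambda(E)$ is a nested intersection of continua, so it lies in one component $\sigma^0$ of $\sigma$.

By Lemma 3 and (D), there are rays $\alpha_1,\alpha_2,\dots$ in $E$ whose landing points $\theta_1,\theta_2,\dots$ are distinct and dense in $\Lambda(E)$. After perturbing and erasing loops, we may assume that each ray is properly embedded. Any finitely many of them have disjoint tails.

Finitely many disjoint properly embedded rays in a half-open annulus can be made vertical near infinity by a homeomorphism. So we can choose annular representatives $E_3\supset E_4\supset\cdots$ of the end with the following properties:

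* $E_{k+1}\subset\operatorname{int}E_k$ and $\bigcap_k E_k=\emptyset$;
* $\alpha_1,\dots,\alpha_k$ meet $E_k$ in disjoint tails, and each tail meets $c_k=\partial E_k$ only at its initial point.

These tails cut $E_k$ into $k$ half-strips.

*The limit sets of the half-strips.* Fix $k\ge3$. The limit set of each half-strip is a continuum in $\sigma^0$ that contains the landing points of its two sides. It is therefore a nondegenerate arc or all of $\sigma^0$. By Lemma 7, these $k$ limit sets have pairwise disjoint interiors.

The landing point of a side also belongs to the limit set of the neighboring half-strip. So it cannot be interior to either of the two limit sets. Thus each limit set is an arc whose endpoints are the landing points of the two sides.

These arcs form a closed chain without overlaps, so they cover $\sigma^0$. It follows that $\Lambda(E)=\sigma^0$. It also follows that the cyclic order of the $k$ rays is the cyclic order of $\theta_1,\dots,\theta_k$ on $\sigma^0$. By density, the largest diameter of the $k$ arcs tends to zero as $k\to\infty$.

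*A collar.* We construct a homeomorphism $h:\sigma^0\times[3,\infty)\to E_3$. For each $k\ge 3$, map $\sigma^0\times\{k\}$ homeomorphically onto $c_k$, sending $(\theta_l,k)$ to $\alpha_l\cap c_k$ for $l\le k$. The agreement of cyclic orders makes this possible. For $l\le k$, map $\{\theta_l\}\times[k,k+1]$ homeomorphically onto the part of $\alpha_l$ between $c_k$ and $c_{k+1}$.

These segments cut $\sigma^0\times[k,k+1]$ into $k$ rectangles. Their images cut the annulus between $c_k$ and $c_{k+1}$ into $k$ corresponding disks. The map is already a homeomorphism from the boundary of each rectangle to the boundary of its disk, so it extends over the rectangles. This defines $h$.

Extend $h$ by $h(\theta,\infty)=\theta$. Suppose that $(\vartheta_\nu,t_\nu)\to(\theta,\infty)$ with $t_\nu<\infty$. Then $h(\vartheta_\nu,t_\nu)$ leaves every compact subset of $\Sigma$. For each fixed $k$, it eventually lies in the one or two half-strips whose limit arcs contain $\theta$. All its limit points therefore lie in those arcs. Letting $k\to\infty$ shows that $h(\vartheta_\nu,t_\nu)\to\theta$.

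So $h:\sigma^0\times[3,\infty]\to\overline{E_3}$ is a continuous bijection between compact metric spaces, and hence a homeomorphism. Take $E'=E_3$. $\square$

**Proof of part (3).** By Lemmas 7 and 8, distinct ends have distinct components of $\sigma$ as their limit sets. So $\Sigma$ has finitely many ends. It has no compact component, so it also has finitely many components.

By Lemma 6, $\Sigma$ is the union of a compact surface and these annular ends, and every component of $\sigma$ is the limit set of an end. Lemma 8 now shows that $\overline\Sigma$ is a compact surface with boundary $\sigma$. $\square$

## 6. Preservation of the genus

**Proposition 9.** *There are absolute constants $\varepsilon_0,C_0>0$ with the following property. If $\Sigma$ is a regularly conical self-expander whose link is $(\varepsilon_0,s_0)$-flat, then $|A|\le1$ on $\Sigma\setminus B_{C_0/s_0}$.*

*Proof.* Call $q\in\Sigma$ *good* if $|A(q)|\le1$ and $\operatorname{Area}(\Sigma\cap B_1(q))\le3\pi/2$. Otherwise call it *bad*. On a regularly conical surface the bad points form a bounded set. We show that they all lie in $B_{C_0/s_0}$.

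Suppose that no constants work. Then there are regularly conical $\Sigma_i$, with cones $\mathcal C_i$ and $(\varepsilon_i,s_i)$-flat links, such that $\varepsilon_i\to0$ and $s_ir_i\to\infty$. Here $r_i$ is the supremum of $|x|$ over the bad points of $\Sigma_i$. Choose bad points $p_i$ with $|p_i|\ge r_i-1$, and consider the smooth mean curvature flows
$$M^i_t=\sqrt t\,\Sigma_i-p_i,\qquad t>0.$$

By (2.4), there is $z_i\in\mathcal C_i$ with $|z_i-p_i|\le4$. Choose $K_i\to\infty$ with $\varepsilon_iK_i\to0$ and $K_i/|z_i|\le s_i$. Apply flatness at $z_i/|z_i|$ on the scale $K_i/|z_i|$. It shows that, along a subsequence, all limit points of $\mathcal C_i-p_i$ lie in one plane $P$. Comparison with arbitrarily large shrinking spheres on either side of $P$ then shows that all limit points of $M^i_t$ lie in $P$, for every $t>0$.

Fix a compact subset of $\mathbb R^3\times(0,1)$. For large $i$, each point $(y,t)$ of the flow in this set satisfies $|y+p_i|/\sqrt t>r_i$. So it corresponds to a good point of $\Sigma_i$, and
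$$|A|(y,t)\le t^{-1/2},\qquad \operatorname{Area}\big(M^i_t\cap B_{\sqrt t}(y)\big)\le\tfrac32\pi t .$$
Hence, for $t<1$, every subsequential limit of $M_t^i$ is either empty or $P$ with multiplicity one.

Local area bounds persist forward in time. By Brakke's compactness theorem [5, §7], a subsequence of the flows converges to a Brakke flow on $[\frac12,2]$. For $t<1$, its measures are at most the area measure of $P$. By Huisken's monotonicity formula, its Gaussian densities at time $1$ are at most one.

White's local regularity theorem [10] says that a limit of smooth flows is attained smoothly, with multiplicity one, near each point of Gaussian density one. Since $0\in M^i_1$, it follows that $M^i_1\to P$ smoothly with multiplicity one. So $p_i$ is good for large $i$, a contradiction. $\square$

**Proof of part (4).** By Proposition 9 and part (2), we have $|A|\le1$ outside a fixed ball on every $\Sigma_i$ and on $\Sigma$. At a critical point of $|x|$,
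$$|x|=|x^\perp|=2|\mathbf H|\le2\sqrt2\,|A|.$$
So there is $r$ such that $|x|$ has no critical point in $\{|x|\ge r\}$ on any of these surfaces. Each of them is therefore diffeomorphic to its intersection with $B_r$. By part (2) and transversality, $\Sigma_i\cap B_r$ is diffeomorphic to $\Sigma\cap B_r$ for large $i$. This completes the proof of Theorem B. $\square$

## 7. Proof of Corollary C

For a smooth Jordan curve $\sigma$, the statement follows from known results. The ball $\overline B_R$ is mean convex in the expander metric. By Meeks and Yau [8], the curve $R\sigma\subset\partial B_R$ therefore bounds an embedded disk that is minimal in this metric. By [4, §12], as $R\to\infty$ these disks subconverge smoothly to a self-expander of genus zero that is smoothly asymptotic to the cone over $\sigma$.

Now let $\gamma:S^1\to S^2_\infty$ be any continuous injection. It is a uniform limit of smooth embeddings $\gamma_i$. For example, use level curves of a Riemann map together with Carathéodory's theorem. Let $\Sigma_i$ be a genus-zero self-expander that spans $\gamma_i(S^1)$.

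By Theorem B(2) and (3), a subsequence converges to a genus-zero self-expander $\Sigma$ that spans $\gamma(S^1)$. The compact orientable surface $\overline\Sigma$ has genus zero, one boundary circle and no closed component. It is therefore a closed disk. $\square$
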